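\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\del}{\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{int}

\title[Exotic diffeomorphisms from two reflections]{Exotic diffeomorphisms of 4-manifolds with boundary from two reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Iida, Konno, Mukherjee and Taniguchi: after a ribbon homology cobordism, a 3-manifold bounds a 4-manifold with an exotic diffeomorphism that has infinite order even when isotopies may move the boundary. Gauge theory is used only on closed manifolds, and the assumption on the homology of the 3-manifold is removed.
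\end{abstract}

\maketitle

\section{Introduction}

For a compact smooth 4-manifold $W$, we write $\Diff(W)$ and $\Homeo(W)$ for its diffeomorphism and homeomorphism groups, and $\Diff(W,\del)$ and $\Homeo(W,\del)$ for the subgroups that restrict to the identity on $\del W$. A diffeomorphism is \emph{exotic} if it represents a non-trivial element in the kernel of
\begin{equation}\label{eq:map}
\pi_0(\Diff(W))\to\pi_0(\Homeo(W)).
\end{equation}
For closed manifolds, such diffeomorphisms were discovered by Ruberman \cite{Ru98}, and Baraglia and Konno \cite{BK} found many more by means of a gluing formula for families Seiberg--Witten invariants. They are now known to exist even on $S^4$, where Kang, Park and Taniguchi \cite{KPT} detect one by a $\Z_2$-valued invariant.

Iida, Konno, Mukherjee and Taniguchi \cite{IKMT} conjectured that every closed oriented 3-manifold bounds a 4-manifold with an exotic diffeomorphism. Their main theorem establishes this up to ribbon homology cobordism, for 3-manifolds with the rational homology of $S^3$ or $S^1\times S^2$. Any proof has to deal with two issues:
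\begin{itemize}
\item The invariants of \cite{Ru98,BK} are defined for closed manifolds.
\item An isotopy in $\Diff(W)$ may move $\del W$, so it need not extend to a closed manifold containing $W$.
\end{itemize}
In \cite{IKMT} these are handled by developing a families version of the Kronheimer--Mrowka invariant \cite{KM97} on manifolds with conical ends, together with its orientations, gluing and vanishing theorems, and a refinement that depends on a loop of contact structures. Later, Konno, Mallick and Taniguchi \cite{KMT25} gave a general way around the second issue, which changes the boundary by an Akbulut--Ruberman cobordism \cite{AR} and needs input from 3-manifold topology. We show that the theorem requires neither method.

\subsection{A dihedral invariant}

If $h_t$ is any isotopy of $W$ and $r$ is a diffeomorphism supported in the interior, then $h_trh_t^{-1}$ is again supported in the interior. This isotopy does extend to any closed manifold $X\supset W$. So, to prove that $f$ is non-trivial in $\pi_0(\Diff(W))$, it is enough to prove that $f$ fails to commute with some such $r$ in $\pi_0(\Diff(X))$.

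The Seiberg--Witten invariant of diffeomorphisms of $X$ can see this, provided that we keep the diffeomorphisms that reverse the homology orientation and do not reduce modulo 2. It is then a homomorphism to the infinite dihedral group
\[
D_\infty=\{k\mapsto \pm k+a \mid a\in\Z\}
\]
of isometries of $\Z$. Our diffeomorphism is a product $f=rr'$ of reflections in two homologous 2-spheres. The images of $r$ and $r'$ in $D_\infty$ are distinct reflections. Hence $f$ maps to a non-trivial translation, and no non-zero power of it commutes with $r$.

\subsection{Exotic diffeomorphisms}

A \emph{ribbon homology cobordism} from $Y$ to $Y'$ is an integral homology cobordism built from $Y\times[0,1]$ by attaching 1- and 2-handles.

\begin{thm}\label{main}
Let $Y$ be a closed, connected, oriented 3-manifold. Then there are a ribbon homology cobordism from $Y$ to a 3-manifold $Y'$, a compact, simply connected, oriented smooth 4-manifold $W$ with $\del W=Y'$, and $f\in\Diff(W,\del)$ such that:
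\begin{itemize}
\item[(i)] $f$ is isotopic to the identity in $\Homeo(W,\del)$;
\item[(ii)] $[f]$ has infinite order in $\pi_0(\Diff(W))$.
\end{itemize}
In particular, $[f]$ generates an infinite subgroup of the kernel of \eqref{eq:map}.
\end{thm}

This contains \cite[Theorem~1.4]{IKMT}, and makes no assumption on the homology of $Y$. The same argument recovers the exotic spheres of \cite[Theorem~1.6]{IKMT}, without an adjunction inequality for families.

\begin{thm}\label{spheres}
The manifold $W$ of Theorem~\ref{main} contains a smooth 2-sphere $S$ of self-intersection $2$ such that the spheres $f^n(S)$, $n\in\Z$, are all related by isotopies in $\Homeo(W,\del)$, while no two are related by an isotopy in $\Diff(W)$.
\end{thm}

\begin{rem}
Most ingredients have appeared before. Composing reflections that come from two connected sum decompositions is Ruberman's construction \cite{Ru98,Ru01}. It was carried out for $S^2\times S^2$ in \cite{BK}, and with spheres of square $\pm2$ by Auckly \cite{Au}. Our homomorphism to $D_\infty$ is Baraglia's twisted cocycle \cite{Ba}, read as an affine action. Konno and Mallick \cite{KoMa} detect relative mapping classes of once-stabilized corks inside closed manifolds; see \cite{KMT24} for exotic spheres in such manifolds. Passing through a 1-handle to raise Thurston--Bennequin numbers is an idea of Akbulut and Yasui \cite{AY}, which Mukherjee \cite{Mu} used to obtain ribbon homology cobordisms to Stein fillable manifolds. Playing a Stein structure against a $(+1)$-sphere across a cork twist is the strategy of \cite{IKMT}. The point of this paper is Proposition~\ref{prop:abs}, which makes the closed invariant sufficient.
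\end{rem}

\begin{rem}
No result of \cite{IKMT} is used. The results we quote are stated below. They are the standard facts on Seiberg--Witten invariants of closed manifolds, including the formula of \cite{BK}; the Orson--Powell theorem; and the existence of Stein structures and symplectic caps. We do not address the conjecture itself, which asks for $Y'=Y$, or the results of \cite{IKMT} on embedded 3-manifolds.
\end{rem}

\textit{Organization:} Section~\ref{sec:inv} sets up the invariant and gives the criterion for absolute isotopy. Section~\ref{sec:constr} constructs $f$ and computes its invariant. Section~\ref{sec:proof} builds $W$ and proves Theorems~\ref{main} and~\ref{spheres}.

\section{The dihedral Seiberg--Witten invariant}\label{sec:inv}

\subsection{The invariant of a diffeomorphism}

Let $X$ be a closed, oriented, simply connected smooth 4-manifold with $b^+(X)\ge3$. Let $\s$ be a Spin$^c$ structure whose formal dimension
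\[
d(X,\s)=\tfrac14\bigl(c_1(\s)^2-2\chi(X)-3\sigma(X)\bigr)
\]
equals $-1$. Let $\Diff(X,[\s])$ be the group of orientation-preserving diffeomorphisms that preserve $c_1(\s)$, or equivalently the isomorphism class of $\s$. Fix a homology orientation, that is, an orientation of the maximal positive subspaces of $H^2(X;\R)$. Put $\epsilon(h)=1$ if $h$ preserves it and $\epsilon(h)=-1$ otherwise.

We recall the basic count of \cite{Ru98,Ru01}, following \cite[Section~2]{Ba}. Call a pair $p$, consisting of a metric and a self-dual perturbation, \emph{regular} if the Seiberg--Witten equations for $(\s,p)$ have no solution. A generic pair is regular. For regular $p$ and $q$, let $N(p,q)\in\Z$ be the signed number of solutions along a generic path from $p$ to $q$. Since $b^+(X)\ge3$, it does not depend on the path. Concatenation of paths and naturality of the equations give
\begin{equation}\label{eq:N}
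N(p,q)+N(q,u)=N(p,u),\qquad N(h_*p,h_*q)=\epsilon(h)N(p,q)
\end{equation}
for regular $p,q,u$ and $h\in\Diff(X,[\s])$. Fix a regular $p$, and define $\Phi(h)\in D_\infty$ by
\[
\Phi(h)(k)=\epsilon(h)\,k+N(p,h_*p).
\]

\begin{lem}[cf.\ {\cite[Proposition~2.1]{Ba}}]\label{lem:hom}
$\Phi$ defines a homomorphism
\[
\Phi\colon\pi_0(\Diff(X,[\s]))\to D_\infty.
\]
\end{lem}

\begin{proof}
By \eqref{eq:N}, $N(p,g_*h_*p)=N(p,g_*p)+\epsilon(g)N(p,h_*p)$, which says that $\Phi(gh)=\Phi(g)\Phi(h)$. If $h_t$ is an isotopy from $\id$ to $h$, then every $(h_t)_*p$ is regular. There are no solutions along this path, so $N(p,h_*p)=0$ and $\Phi(h)=\id$.
\end{proof}

\subsection{Isotopies that move the boundary}

Let $W\subset X$ be a compact submanifold of codimension 0. We extend a diffeomorphism supported in $\Int W$ to $X$ by the identity, without changing notation.

\begin{prop}\label{prop:abs}
Let $r,f\in\Diff(X,[\s])$ be supported in $\Int W$. Suppose that $\epsilon(r)=-1$ and that $\Phi(f)$ is a non-trivial translation. Then $[f]$ has infinite order in $\pi_0(\Diff(W))$.
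\end{prop}

\begin{proof}
Write $\Phi(r)(k)=a-k$ and $\Phi(f)(k)=k+m$, with $m\ne0$. Then
\begin{equation}\label{eq:conj}
\Phi(f^nrf^{-n})(k)=a+2nm-k.
\end{equation}
Suppose that $h_t$ is a smooth path in $\Diff(W)$ from $\id$ to $f^n$. The support of $h_trh_t^{-1}$ is $h_t(\operatorname{supp}r)$, and these sets sweep out a compact subset of $\Int W$. So $h_trh_t^{-1}$ extends to an isotopy of $X$ from $r$ to $f^nrf^{-n}$. By Lemma~\ref{lem:hom} and \eqref{eq:conj}, $n=0$.
\end{proof}

\subsection{Gluing, vanishing and non-vanishing results}

In the next two statements, $Z$ is a closed, oriented, simply connected smooth 4-manifold with $b^+(Z)\ge2$, and $\SW$ is the ordinary Seiberg--Witten invariant. Let $\s_0$ be the Spin$^c$ structure on $S^2\times S^2$ with $c_1(\s_0)=0$. Note that $d(Z\#(S^2\times S^2),\s_Z\#\s_0)=d(Z,\s_Z)-1$.

\begin{thm}[Baraglia--Konno {\cite[Theorem~1.1]{BK}}; see {\cite[Proposition~2.4]{Ba}}]\label{thm:glue}
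Let $d(Z,\s_Z)=0$ and $(X,\s)=(Z\#(S^2\times S^2),\s_Z\#\s_0)$. Let $\rho$ be a diffeomorphism of $S^2\times S^2$ that is the identity near the ball used for the connected sum and reverses the homology orientation. Then, for every regular $p$,
\[
N\bigl(p,(\id_Z\#\rho)_*p\bigr)\equiv\SW(Z,\s_Z)\pmod 2.
\]
\end{thm}

\begin{thm}[Taubes \cite{Ta}; Witten \cite{Wi}, see {\cite[Section~2.4]{GS}}]\label{thm:sw}
If $Z$ is symplectic, then its canonical Spin$^c$ structure $\s_Z$ satisfies $d(Z,\s_Z)=0$ and $\SW(Z,\s_Z)=\pm1$. If $Z$ is a connected sum of two manifolds with $b^+>0$, then all of its Seiberg--Witten invariants vanish.
\end{thm}

\section{Construction of the diffeomorphism and a non-vanishing result}\label{sec:constr}

We begin with the model reflection. The involution $(x,y)\mapsto(-y,-x)$ of $S^2\times S^2$ preserves orientation. It acts on $H_2$ as the reflection in the class of the diagonal $\Delta$, which has square $2$. It fixes the antidiagonal pointwise and rotates its oriented normal planes by $\pi$. Undoing this rotation, we obtain an isotopic diffeomorphism $\rho$ that is the identity near the antidiagonal. The complement of the antidiagonal is an open tubular neighborhood of $\Delta$, so $\rho$ is supported in the interior of a closed tubular neighborhood of $\Delta$. We form all connected sums with $S^2\times S^2$ outside this closed neighborhood.

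Now let $A\cup B\subset S^3$ be a link of two unknots with $\lk(A,B)=\pm1$. Consider the 4-manifolds with the following Kirby diagrams:
\begin{itemize}
\item $Q$: both $A$ and $B$ are 0-framed;
\item $C$: $A$ is 0-framed and $B$ is dotted;
\item $C'$: $A$ is dotted and $B$ is 0-framed.
\end{itemize}
The diagrams identify the three boundaries. In $C$ and in $C'$ the 2-handle runs algebraically once over the 1-handle, so both manifolds are contractible. The manifold $Q$ is simply connected with hyperbolic intersection form, and $\del Q$ is an integral homology sphere.

\begin{lem}\label{lem:split}
There are diffeomorphisms $C\#(S^2\times S^2)\cong Q\cong C'\#(S^2\times S^2)$ that are the identity on the boundary.
\end{lem}

\begin{proof}
Replacing a dot by a 0-framing amounts to surgery on a circle in the interior \cite[Section~5.4]{GS}. In $C$ this circle is null-homotopic, so the surgery is a connected sum with an $S^2$-bundle over $S^2$ \cite[Section~5.2]{GS}. The bundle is trivial because the form of $Q$ is even. The same applies to $C'$.
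\end{proof}

Let $r=\id_C\#\rho$ and $r'=\id_{C'}\#\rho$, viewed as diffeomorphisms supported in $\Int Q$. Let $S,S'\subset Q$ be the two copies of $\Delta$, and put
\[
f=r\circ r'.
\]
The hyperbolic lattice has only one class of square $2$ up to sign. Thus $[S']=\pm[S]$, the maps $r$ and $r'$ induce the same reflection of $H_2(Q)$, and $f$ acts trivially on $H_2(Q)$. The following theorem therefore applies to $f$.

\begin{thm}[Orson--Powell {\cite[Corollary~C]{OP}}]\label{thm:OP}
Let $Q$ be a compact, simply connected, oriented 4-manifold whose boundary is a homology sphere. If $f\in\Homeo(Q,\del)$ acts trivially on $H_2(Q;\Z)$, then it is isotopic to the identity in $\Homeo(Q,\del)$.
\end{thm}

Suppose next that $C$ is embedded, preserving orientation, in a closed simply connected 4-manifold $Z$ with $b^+(Z)\ge2$. Put
\[
Z'=(Z\setminus\Int C)\cup C',\qquad X=(Z\setminus\Int C)\cup Q.
\]
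Lemma~\ref{lem:split} gives two decompositions
\begin{equation}\label{eq:two}
Z\#(S^2\times S^2)\cong X\cong Z'\#(S^2\times S^2),
\end{equation}
in which $r=\id_Z\#\rho$ and $r'=\id_{Z'}\#\rho$ respectively. In particular $X$ and $Z'$ are simply connected, and $b^+(X)-1=b^+(Z')=b^+(Z)$.

\begin{prop}\label{prop:nonvanish}
Suppose that $Z$ is symplectic and that all Seiberg--Witten invariants of $Z'$ vanish. Then $X$ has a Spin$^c$ structure $\s$ with $d(X,\s)=-1$ such that $r,r'\in\Diff(X,[\s])$, $\epsilon(r)=-1$, and $\Phi(f)$ is translation by an odd integer.
\end{prop}

\begin{proof}
Let $\s_Z$ be the canonical Spin$^c$ structure. Use the first decomposition in \eqref{eq:two} to define $\s=\s_Z\#\s_0$, so that $d(X,\s)=-1$. Since $C$ and $C'$ are contractible, the second homology of the $S^2\times S^2$ summand is $H_2(Q)$ in both decompositions. As $c_1(\s)$ vanishes on $H_2(Q)$, in the second decomposition we have $\s=\s'\#\s_0$ for some $\s'$, and $d(Z',\s')=0$.

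Both $r$ and $r'$ act on $H_2(X)$ as the reflection in $[S]$. This class has positive square, and $c_1(\s)$ vanishes on it. So $r$ and $r'$ preserve $\s$ and reverse the homology orientation, and we may write
\[
\Phi(r)(k)=a-k,\qquad \Phi(r')(k)=a'-k.
\]
Applying Theorem~\ref{thm:glue} to each decomposition, and then Theorem~\ref{thm:sw}, we get
\[
a\equiv\SW(Z,\s_Z)\equiv1,\qquad a'\equiv\SW(Z',\s')=0\pmod2.
\]
Hence $\Phi(f)(k)=k+(a-a')$ with $a-a'$ odd.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Contact topology}

We use Legendrian fronts drawn in the annulus $S^1\times\R$, with $\R$ vertical. Cutting along a vertical line turns such a front into a diagram in Gompf's standard form with one 1-handle. Regard the annulus as $S^2$ minus its poles. The front is then also a diagram of a link $\Lambda\subset S^3$, and the 1-handle is obtained by dotting the axis $B$ through the two poles. For an oriented component $K$ of $\Lambda$, the linking number with $B$ is the winding number of $K$ around the annulus, and
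\[
\tb(K)=\operatorname{writhe}(K)-\#\{\text{left cusps of }K\}.
\]

\begin{thm}[Eliashberg \cite{El}, Gompf {\cite[Section~2]{Go}}]\label{thm:stein}
If each component $K$ of $\Lambda$ is given a framing at most $\tb(K)-1$, then the Kirby diagram $\Lambda\cup B$, with $B$ dotted, describes a Stein domain.
\end{thm}

Here a framing smaller than $\tb(K)-1$ is reduced to the case of equality by adding zig-zags.

\begin{lem}\label{lem:axis}
For every framed link $\Lambda\subset S^3$ there is an unknot $B\subset S^3\setminus\Lambda$, with linking number $\pm1$ with each component, such that $\Lambda\cup B$ with $B$ dotted describes a Stein domain.
\end{lem}

\begin{proof}
Draw a front for $\Lambda$ inside a small rectangle in the annulus, so that all winding numbers are zero. We modify a given component $K$ as follows.

Drag a right cusp of $K$ up a steep line until it is higher than the rest of the front. This is a Legendrian isotopy, and afterwards some arc of $K$ has nothing above it. We can make such an arc point either left or right, because a Legendrian Reidemeister~I move creates an uppermost arc of the opposite direction. Now reroute the arc once around the top of the annulus, as in Figure~\ref{fig:move}.

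\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \x in {0,6.5}{
\begin{scope}[xshift=\x cm]
\fill[gray!20] (0,0) rectangle (4,0.7);
\draw[dashed] (0,0)--(0,2.2) (4,0)--(4,2.2);
\node at (2,0.33) {\small rest of the front};
\end{scope}}
\draw[thick,->] (0.6,0.7) to[out=30,in=180] (2,1.1);
\draw[thick] (2,1.1) to[out=0,in=150] (3.4,0.7);
\node at (2,1.45) {$K$};
\draw[->] (4.7,1.1)--(5.8,1.1);
\begin{scope}[xshift=6.5cm]
\draw[thick,->] (0.6,0.7) to[out=30,in=180] (4,1.9);
\draw[thick,preaction={draw=white,line width=4pt}] (0,1.9) to[out=0,in=150] (3.4,0.7);
\end{scope}
\end{tikzpicture}
\caption{Rerouting an uppermost arc. In each picture the two dashed lines are identified.}
\label{fig:move}
\end{figure}

The rerouting adds no cusps and one crossing. The crossing is positive, since its two strands have the same horizontal direction. Thus $\tb(K)$ increases by $1$, and the winding number of $K$ changes by $+1$ or $-1$, as we choose. These numbers are unchanged for the other components. On $S^2$ the new loop bounds a disk around the upper pole that contains no other part of the diagram. So the rerouting is a smooth Reidemeister~I move, and the isotopy class of $\Lambda$ in $S^3$ is unchanged.

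Apply this modification to each component a large odd number of times, with alternating signs. All winding numbers become $\pm1$, and each $\tb(K)$ exceeds the given framing of $K$. Theorem~\ref{thm:stein} completes the proof.
\end{proof}

We also need the following form of the existence of symplectic caps.

\begin{thm}[Etnyre--Min--Mukherjee {\cite[Theorem~1.13]{EMM}}]\label{thm:cap}
Every closed connected contact 3-manifold has a simply connected strong symplectic cap $P$ that contains a Gompf nucleus. In particular $b^+(P)>0$.
\end{thm}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Present $Y$ as integral surgery on a framed link $L$. Let $\Lambda=L\sqcup U\sqcup A$ be the split union of $L$, a $(+1)$-framed unknot $U$, and a 0-framed unknot $A$. Let $B$ be the unknot given by Lemma~\ref{lem:axis}. The link $A\cup B$ determines $Q$, $C$, $C'$, $r$ and $f$ as in Section~\ref{sec:constr}. Attach 2-handles along $L\cup U$ to $Q$, $C$ and $C'$, and call the results $W$, $V$ and $V'$ respectively. These three manifolds are simply connected and have the same boundary $Y'$. By the choice of $B$, the manifold $V$ is a Stein domain.

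We first find the cobordism. Let $M$ be the 2-handlebody on $L\sqcup U$. It has a $\CP^2$ summand, and $\del M=Y$. Since $A$ is split from $L\sqcup U$, we can obtain $V'$ from $M$ by attaching the 1-handle $A$ and then the 2-handle $B$. These two handles form a cobordism $R$ from $Y$ to $Y'$. The chain complex of $(R,Y)$ is the map $\Z\to\Z$ given by $\lk(A,B)=\pm1$. Hence $H_*(R,Y)=0$, and $H_*(R,Y')=0$ by duality. So $R$ is a ribbon homology cobordism.

Extend $r$ and $f$ from $Q$ to $W$ by the identity. The isotopy given by Theorem~\ref{thm:OP} extends in the same way, which proves (i).

For (ii), let $P$ be a cap as in Theorem~\ref{thm:cap} for the contact boundary of $V$, and put
\[
Z=V\cup P,\qquad Z'=V'\cup P,\qquad X=W\cup P.
\]
Then $Z$ is simply connected and symplectic, and $Z'$ and $X$ arise from it by replacing $C$ with $C'$ and $Q$. As $M\subset V'$, we have $Z'=Z''\#\CP^2$ with $P\subset Z''$. Therefore $b^+(Z'')>0$ and $b^+(Z)=b^+(Z')\ge2$. By Theorem~\ref{thm:sw}, all Seiberg--Witten invariants of $Z'$ vanish. Proposition~\ref{prop:nonvanish} now shows that $\epsilon(r)=-1$ and that $\Phi(f)$ is a non-trivial translation. Proposition~\ref{prop:abs} gives (ii).
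\end{proof}

\begin{proof}[Proof of Theorem~\ref{spheres}]
Let $S\subset Q\subset W$ be the sphere of Section~\ref{sec:constr}. The topological statement follows from Theorem~\ref{main}(i). For the smooth statement it is enough to show that, if $f^n(S)$ is smoothly isotopic to $S$, then $n=0$. All isotopies of diffeomorphisms below are supported in $\Int W$.

By isotopy extension, $f^n$ is isotopic to some $h$ with $h(S)=S$. Since $h_*[S]=[S]$ and $[S]^2\ne0$, the restriction $h|_S$ preserves orientation. By Smale's theorem \cite{Sm} we may assume that $h|_S=\id$. The orientation-preserving automorphisms of the normal bundle of $S$ form a space homotopy equivalent to $\operatorname{Map}(S^2,SO(2))$, which is connected. By uniqueness of tubular neighborhoods, we may therefore assume that $h$ is the identity near $S$.

The diffeomorphism $r$ is supported in a tubular neighborhood of $S$. Conjugating by fiberwise contractions, we can isotope $r$ until its support is disjoint from that of $h$. Thus $\Phi(f^n)=\Phi(h)$ commutes with $\Phi(r)$, and \eqref{eq:conj} gives $n=0$.
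\end{proof}

\end{document}
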